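\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{Effros}{Effros' Theorem}
\newtheorem*{DAP}{The Krupski--Patkowska Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{question}{Question}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Homogeneous continua separated by a circle]{Simply connected homogeneous continua separated by a circle are spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homogeneous continuum of dimension at least two, with finitely generated first cohomology, is a closed surface as soon as a finite graph separates one of its regions. We also show that a nondegenerate simply connected homogeneous continuum in $\R^3$ is a sphere if it is locally simply connected or strongly locally homogeneous. This answers a question of Prajs in these two cases.
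\end{abstract}

\maketitle

\section{Introduction}

Kallipoliti and Papasoglu \cite{KP} showed that an arc cannot separate a locally connected, simply connected homogeneous continuum. Here we determine which of these continua are separated by a circle, or locally by an arc. Only the sphere is, and this is a case of a more general statement.

\begin{theorem}\label{main}
Let $X$ be a homogeneous continuum of dimension at least $2$ such that $H^1(X)$ is finitely generated. If a local dendrite separates some region of $X$, then $X$ is a closed surface.
\end{theorem}

A continuum is a compact connected metric space. It is homogeneous if its homeomorphisms act transitively on it. A region is a connected open set, and $D$ separates the region $\Gamma$ if $\Gamma\sm D$ is disconnected. A dendrite is a locally connected continuum without simple closed curves, and a local dendrite is a continuum in which every point has a neighborhood that is a dendrite. Arcs and finite connected graphs are examples. Cohomology is \v Cech cohomology, with integer coefficients unless stated otherwise. Note that $X$ is not assumed to be locally connected.

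\begin{corollary}
Let $X$ be a locally connected, simply connected homogeneous continuum. If a finite connected graph separates some region of $X$, then $X$ is homeomorphic to $S^2$.
\end{corollary}

Indeed $H^1(X)=0$, and $\dim X\geq2$ because the only locally connected homogeneous curves are the circle and the Menger curve \cite{A}. As no arc separates $S^2$, the corollary contains the theorem of \cite{KP}. It should be compared with the Kline characterization \cite{Bi}: a nondegenerate locally connected continuum is a sphere if every simple closed curve separates it and no pair of points does. In our setting one curve is enough. The hypothesis on $H^1$ cannot be dropped, since the Pontryagin sphere is homogeneous \cite{J} and is separated by circles.

The result of \cite{KP} was suggested by group theory, and ours has a counterpart there too. By \cite{P}, a one-ended finitely presented group whose Cayley graph is separated by a quasi-line either splits over a two-ended subgroup or is commensurable to a surface group. Theorem \ref{main} says that for homogeneous continua only the surfaces remain.

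Earlier theorems on separation of homogeneous continua rule out certain separators. These are the sets of codimension two \cite{Kr1} and, under further assumptions, the acyclic sets of codimension one \cite{KTV,MV,V}. They cannot apply to a circle, or to an arc running across a region, because such sets do separate surfaces. The closest recognition theorems are that of Bing and Borsuk \cite{BB}, by which a homogeneous ANR of dimension $2$ is a surface, and that of Krupski and Patkowska \cite{K-P}, which we use below.

A classification of the simply connected homogeneous continua of dimension $2$ is asked for in \cite{KP}. Prajs \cite[Question 2]{Pr1} asked whether the sphere is the only one in $\R^3$. He had proved that a homogeneous continuum in $\R^3$ which contains a disc is a surface \cite{Pr2}. The difficulty is that simple connectivity provides only singular discs. We overcome it in two cases.

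\begin{theorem}\label{space}
Let $X$ be a homogeneous continuum in $\R^3$.
\begin{enumerate}
\item[(a)] If $X$ is locally simply connected, then it is a point, a circle or a closed surface.
\item[(b)] If $X$ is strongly locally homogeneous and some simple closed curve is null-homotopic in $X$, then $X$ is a closed surface.
\end{enumerate}
In particular, a nondegenerate simply connected homogeneous continuum in $\R^3$ which is locally simply connected or strongly locally homogeneous is homeomorphic to $S^2$.
\end{theorem}

Here $X$ is locally simply connected if it is locally connected and small loops are null-homotopic in small sets. It is strongly locally homogeneous if it has a base of open sets $V$ such that any point of $V$ can be sent to any other by a homeomorphism of $X$ that is the identity outside $V$. Such continua are locally connected (see \cite{MV}).

The proofs use Effros' theorem to move two-dimensional cohomology classes along paths. This forces certain paths to cross in a stable way, which among homogeneous continua happens only on manifolds. The idea of making local cohomology locally constant by means of homogeneity is due to Bredon \cite{Br} and Bryant \cite{Bry}, who work with spaces that are locally nice from the start. Pushing a minimal carrier across a separator, as in Lemma \ref{carrier}, is a device from \cite{V}.

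We have not been able to remove the extra hypotheses from Theorem \ref{space}, so the question of Prajs stays open in general. By part (a) it is equivalent to the following one.

\begin{question}
Is every simply connected homogeneous continuum in $\R^3$ locally simply connected?
\end{question}

One would also like to describe the continua that the hypothesis on $H^1$ excludes from Theorem \ref{main}.

\begin{question}
Let $X$ be a homogeneous continuum of dimension at least $2$ in which an arc separates some region. If $X$ is not a surface, is it an inverse limit of iterated connected sums of surfaces, as in \cite{J}?
\end{question}

\section{Preliminaries}

From now on $X$ is a homogeneous continuum. An $\ep$-homeomorphism is a homeomorphism of $X$ that moves every point by less than $\ep$. We write $V\Subset W$ if $V,W$ are open and $\overline V\subset W$.

\begin{Effros}[\cite{E,H}]
For every $\ep>0$ there is $\delta>0$ such that whenever $d(x,y)<\delta$, some $\ep$-homeomorphism sends $x$ to $y$.
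\end{Effros}

We call $\delta$ an Effros number for $\ep$. A space has the \emph{disjoint arcs property} if any two paths in it can be approximated arbitrarily well by paths with disjoint images.

\begin{DAP}[\cite{K-P}, see also \cite{Kr2}]
A locally connected homogeneous continuum of dimension at least $2$ either is a closed surface or has the disjoint arcs property.
\end{DAP}

\begin{lemma}\label{graphs}
If $X$ is locally connected and has the disjoint arcs property, then every map of a finite simplicial graph to $X$ can be approximated by maps that send disjoint edges to disjoint sets.
\end{lemma}

\begin{proof}
Given two disjoint edges, approximate their images by disjoint paths and reattach the neighboring edges by short paths. Disjointness survives small perturbations, so we may treat the pairs one after another.
\end{proof}

We use cohomology with compact supports (see \cite{Br}). If $U$ is open in a locally compact space $Y$, there is an exact sequence
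\begin{equation}\label{seq}
H^1_c(Y)\to H^1_c(Y\sm U)\xrightarrow{\ \delta\ } H^2_c(U)\to H^2_c(Y)\to H^2_c(Y\sm U).
\end{equation}
It is natural for restriction to closed subsets and for extension from open subsets. A class in the image of $H^2_c(U)\to H^2_c(Y)$ is said to \emph{come from} $U$. Every class comes from a relatively compact open set. Hence the Mayer--Vietoris sequence gives:
\begin{equation}\label{MV}
\parbox{0.8\textwidth}{If $\dim Y\leq2$, then $H^2_c(Y)$ is generated by the classes that come from the members of any given open cover.}
\end{equation}

We identify $H^1(Y)$ with the group of homotopy classes of maps $\theta:Y\to S^1$, and write $\theta(\ell)$ for the degree of $\theta$ on a loop $\ell$. If $Y$ is locally path connected and all these degrees vanish, then $\theta=0$. A compactum $Y$ has dimension at least $2$ exactly when some map from a closed subset to $S^1$ does not extend over $Y$ \cite[Ch.~VI]{HW}. In that case $H^2_c(U)\neq0$ for some open $U\subset Y$.

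\begin{lemma}\label{stable}
Let $V\Subset W$ and $u\in H^2_c(V)$. There is $\ep>0$ such that, for every $\ep$-homeomorphism $h$, we have $hV\subset W$ and the classes $u$ and $h_*u\in H^2_c(hV)$ have the same image in $H^2_c(W)$.
\end{lemma}

\begin{proof}
Embed $X$ in the Hilbert cube. By continuity of \v Cech cohomology, $u\in H^2(X,X\sm V)$ extends to a pair $(P,P')$ of compact neighborhoods of $X$ and $X\sm V$. For small $h$, the straight line homotopy from the inclusion to $h^{-1}$ is a homotopy of maps $(X,X\sm W)\to(P,P')$. The two classes are the pullbacks of the extension by these two maps.
\end{proof}

\begin{defin}
For $x\in X$, let $L_x$ be the inverse limit of the groups $H^2_c(V)$ over the open neighborhoods $V$ of $x$. Its elements are called \emph{germs} at $x$. The image of $a\in L_x$ in $H^2_c(V)$ is denoted by $a_V$, and the group of all these images by $L_x(V)$. We say that $X$ has \emph{finite type} if every $L_x(V)$ is finitely generated.
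\end{defin}

A homeomorphism $h$ induces an isomorphism $h_*:L_x\to L_{hx}$. So it is enough to check finite type on a base of neighborhoods of one point.

\begin{lemma}\label{move}
Let $W$ be open and $x\in W$.
\begin{enumerate}
\item[(i)] Every element of $L_x(W)$ lies in $L_y(W)$ for all $y$ close enough to $x$.
\item[(ii)] If $X$ has finite type and $W$ is connected, then $L_y(W)=L_x(W)$ for all $y\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x\in V\Subset W$. For $a\in L_x$, Lemma \ref{stable} applied to $a_V$ gives $(h_*a)_W=a_W$ for all small $h$. With Effros' theorem this proves (i). If $L_x(V)$ is finitely generated, one $\ep$ serves for all $a$. Then $L_{hx}(W)=L_x(W)$ for every $\ep$-homeomorphism $h$, so $y\mapsto L_y(W)$ is locally constant.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove a criterion for $X$ to be a surface, and then check its hypotheses.

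\begin{lemma}\label{criterion}
Suppose that $X$ is locally connected and of finite type, that $H^1(X)$ is finitely generated, and that $L_x\neq0$. Then $X$ is a closed surface.
\end{lemma}

\begin{proof}
Fix a germ $a\neq0$ at $x$, a point $y\neq x$, and a region $V\ni y$ with $x\notin\overline V$. Let $U_1\Supset U_2\Supset\cdots$ be a base at $x$, disjoint from $V$, and put $Y_n=X\sm(U_n\cup V)$. We use the exact sequence
\[
H^1(X)\to H^1(Y_n)\xrightarrow{\ \delta\ }H^2_c(U_n)\oplus H^2_c(V)\to H^2(X).
\]

\emph{A winding number around $x$.} By Lemma \ref{move}(ii) there is $b\in L_y$ with $a_X+b_X=0$. So there are classes $\theta_n\in H^1(Y_n)$ with $\delta\theta_n=(a_{U_n},b_V)$. The restriction of $\theta_{n+1}$ to $Y_n$ differs from $\theta_n$ by a class of $X$. Correcting them one at a time, we may assume that $\theta_{n+1}$ restricts to $\theta_n$. By the homotopy extension theorem these classes are represented by maps that extend one another. We obtain a map $\theta:X\sm(V\cup\{x\})\to S^1$.

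Every punctured neighborhood of $x$ contains a loop $\ell$ with $\theta(\ell)\neq0$. Otherwise $\theta$ is null-homotopic on $\partial U_n$ for all large $n$. But $a_{U_n}$ is the coboundary of $\theta|_{\partial U_n}$ in $\overline{U}_n$, so this would give $a=0$.

\emph{Such loops separate.} The group
\[
E=\{e\in H^1(X\sm V):\ \delta e\in L_y(V)\}
\]
is finitely generated, because $H^1(X)$ and $L_y(V)$ are. Represent its generators by maps, and choose a neighborhood $U$ of $x$, disjoint from $\overline V$, on which none of these maps is onto. Then $E$ vanishes on all loops in $U$. We claim that every loop $\ell$ in $U\sm\{x\}$ with $\theta(\ell)\neq0$ separates $x$ from $y$.

Suppose that $x$ and $y$ lie in the same component $N$ of $X\sm\ell$. Then $N$ is a region containing $V$, and $U_n\subset N$ for some $n$. By Lemma \ref{move}(ii) there is $b'\in L_y$ with $a_N+b'_N=0$. By \eqref{seq}, the pair $(a_{U_n},b'_V)$ is the coboundary of a class in $H^1_c(N\cap Y_n)$. Let $c\in H^1(Y_n)$ be its extension by zero. As $\ell$ misses $N$, we have $c(\ell)=0$. Now
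\[
\delta(\theta_n-c)=(0,\,b_V-b'_V),
\]
so $\theta_n-c$ extends over $U_n$ to a class $e\in H^1(X\sm V)$, and $e\in E$. Hence $\theta(\ell)=c(\ell)+e(\ell)=0$. This contradiction proves the claim.

\emph{Conclusion.} Take a loop $\ell$ as in the claim and a path $\gamma$ from $x$ to $y$. If $X$ had the disjoint arcs property, Lemma \ref{graphs} would give a loop $\ell'$ near $\ell$ and a path $\gamma'$ near $\gamma$ that are disjoint. For close enough approximations, $\ell'$ lies in $U\sm\{x\}$, we have $\theta(\ell')=\theta(\ell)$, and the ends of $\gamma'$ are joined to $x$ and $y$ by short paths missing $\ell'$. This contradicts the claim. Since $L_x\neq0$ we have $\dim X\geq2$, and the Krupski--Patkowska theorem shows that $X$ is a surface.
\end{proof}

For the rest of this section let $\dim X\geq2$, and let $D$ be a local dendrite that separates a region $\Gamma$. We use three standard facts \cite[\S51]{Ku}: $\dim D\leq1$, every point of $D$ has arbitrarily small neighborhoods in $D$ with finite boundary, and every closed subset of a dendrite has trivial $H^1$.

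Write $\Gamma\sm D=A\cup B$ with $A,B$ disjoint, open and nonempty. Finitely many homeomorphic copies of any closed ball cover $X$, so every closed ball has dimension at least $2$. Hence $D$ is nowhere dense. As $\Gamma$ is connected, we can fix a point
\[
x\in\Gamma\cap\overline A\cap\overline B\subset D .
\]

Let $Y\subset\Gamma$ be locally compact. For the open subset $Y\sm D$, the sequence \eqref{seq} reads
\[
H^1_c(D\cap Y)\xrightarrow{\ \delta\ }H^2_c(A\cap Y)\oplus H^2_c(B\cap Y)\to H^2_c(Y).
\]
Let $\tau_Y:H^1_c(D\cap Y)\to H^2_c(Y)$ be the first component of $\delta$, followed by extension to $Y$. These maps commute with restriction to closed subsets and with extension from open subsets. If $\alpha\in H^2_c(A\cap Y)$ and $\beta\in H^2_c(B\cap Y)$ have the same image in $H^2_c(Y)$, then $(\alpha,-\beta)$ is a coboundary. Thus:
\begin{equation}\label{trace}
\parbox{0.8\textwidth}{A class in $H^2_c(Y)$ that comes both from $A\cap Y$ and from $B\cap Y$ lies in the image of $\tau_Y$.}
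\end{equation}

\begin{lemma}\label{finite}
$X$ has finite type.
\end{lemma}

\begin{proof}
There are arbitrarily small open sets $W\subset\Gamma$ around $x$ such that $U=D\cap W$ has finite boundary $\partial U$ in $D$ and $\overline U$ lies in a dendrite. The exact sequence $H^0(\partial U)\to H^1_c(U)\to H^1(\overline U)=0$ shows that $H^1_c(U)$ is finitely generated. Both $A$ and $B$ accumulate at $x$, so by Lemma \ref{move}(i) every element of $L_x(W)$ comes from $A\cap W$ and from $B\cap W$. By \eqref{trace}, $L_x(W)$ lies in the finitely generated group $\tau_W(H^1_c(U))$.
\end{proof}

\begin{lemma}\label{carrier}
For every $r>0$ there are an open set $W\subset\Gamma\cap B(x,r)$, a connected set $Z$ that is closed in $W$ and meets both $A$ and $B$, and a nonzero class $u\in H^2_c(Z)$ that comes from every nonempty open subset of $Z$.
\end{lemma}

\begin{proof}
We may assume that $B(x,r)\subset\Gamma$. Let $\delta\leq r/3$ be an Effros number for $r/3$. The closed ball of radius $\delta/2$ about $x$ has a relatively open subset $U$ with a nonzero class in $H^2_c(U)$. By continuity of cohomology and Zorn's lemma, there is a minimal closed subset $Z$ of $U$ on which this class has a nonzero restriction $u$. By minimality $Z$ is connected, and by \eqref{seq} the class $u$ comes from every nonempty open subset of $Z$. Being locally compact, $Z$ is closed in some open set $W\subset B(x,\delta)$.

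Moving $W$, $Z$ and $u$ by an $(r/3)$-homeomorphism, we arrange that $x\in Z$. Since $H^2_c(Z)\neq0$, the set $Z$ is not contained in $D$. Say it has a point $z\in A$. There are arbitrarily small homeomorphisms that send $x$ into $B$. Move $W$, $Z$ and $u$ once more by one of these, of size less than $r/3$ and so small that $z$ stays in $A$.
\end{proof}

\begin{lemma}\label{lc}
$X$ is locally connected.
\end{lemma}

\begin{proof}
Let $\ep>0$ and let $\delta\leq\ep$ be an Effros number for $\ep$. As $D$ is locally connected, there is $r<\delta/2$ such that $B(x,2r)\subset\Gamma$ and $D\cap B(x,2r)$ lies in a connected set $D_0\subset B(x,\delta)$. Take $Z$ from Lemma \ref{carrier}. For every small enough homeomorphism $h$, the connected set $hZ$ lies in $B(x,2r)$ and meets $A$ and $B$. So it meets $D_0$. The union of $D_0$ and these sets $hZ$ is a connected subset of $B(x,\delta)$, and it has interior points by Effros' theorem. Sending one of them to $x$ by an $\ep$-homeomorphism, we get a connected neighborhood of $x$ inside $B(x,2\ep)$. By homogeneity every point has arbitrarily small connected neighborhoods.
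\end{proof}

\begin{lemma}\label{nonzero}
$L_x\neq0$.
\end{lemma}

\begin{proof}
Take $W$, $Z$ and $u$ from Lemma \ref{carrier}. By \eqref{trace} we have $u=\tau_Z(\psi)$ for some $\psi\in H^1_c(D\cap Z)$. Since $\dim D\leq1$, the class $\psi$ is the restriction of some $\varphi\in H^1_c(D\cap W)$. Hence $\tau_W(\varphi)\neq0$.

Represent $\varphi$ by a map $g:D\to S^1$ equal to $1$ outside a compact set $K\subset D\cap W$. Cover $K$ by finitely many open subsets $O_i$ of $D$, with finite boundaries and with closures in $W$, on each of which $g$ has a real lift. Let $P$ be the union of their boundaries. The sets $O_i\sm P$ are open and closed in $D\sm P$. So on $D\sm P$ we can write $g=\exp(2\pi i\tilde g)$, with $\tilde g$ continuous and zero outside the sets $O_i$.

Let $V\subset W$ be a union of disjoint open neighborhoods $V_p$ of the points $p\in P$. Choose $\chi:D\to[0,1]$ equal to $0$ near $P$ and to $1$ outside a compact subset of $V$. The map $g\exp(-2\pi i\chi\tilde g)$ defines a class $\varphi_V\in H^1_c(D\cap V)$ that extends to $\varphi$. This class does not depend on $\chi$, so the classes $\varphi_V$ are compatible as $V$ shrinks. Therefore the components of $\tau_V(\varphi_V)$ in the groups $H^2_c(V_p)$ define germs $a^p\in L_p$ with
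\[
\sum_{p\in P}a^p_W=\tau_W(\varphi)\neq0 .
\]
So some $L_p$ is nonzero, and by homogeneity all of them are.
\end{proof}

Lemmas \ref{finite}, \ref{lc} and \ref{nonzero} supply the hypotheses of Lemma \ref{criterion}. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{space}}

The embedding is used only through the next lemma. For plane continua it goes back to Burgess \cite{Bu}.

\begin{lemma}\label{wada}
A homogeneous continuum $X\subset\R^n$, $n\geq2$, is the boundary of every component of its complement. No proper closed subset of $X$ separates $\R^n$.
\end{lemma}

\begin{proof}
For a compact set $S$ and a point $q\notin S$, let $\beta_q:S\to S^{n-1}$ be the map $s\mapsto(s-q)/|s-q|$. By Borsuk's theorem \cite[Ch.~VI]{HW}, two points lie in the same component of $\R^n\sm S$ if and only if their maps are homotopic.

Let $O$ be a component of $\R^n\sm X$, let $q\in O$ and let $S=\partial O\subset X$. Suppose that there is a point $p\in X\sm S$. Then $S$ separates $q$ from $p$. For every small homeomorphism $h$ of $X$, the maps $\beta_q\circ h$ and $\beta_{hp}\circ h$ are close to $\beta_q$ and $\beta_p$ on $S$, hence homotopic to them. So $hS$ separates $q$ from $hp$.

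Let $C$ be the component of $p$ in $X\sm S$. Since $X$ is a continuum, $C$ has a limit point $s\in S$. By Effros' theorem there is an arbitrarily small $h$ with $s\in hC$. Then $O\cup hC$ is connected, because $s\in\overline O$. It misses $hS$ and contains $q$ and $hp$, which is a contradiction. So $\partial O=X$.

If $K$ is a proper closed subset of $X$, then $\R^n\sm K$ is the union of the connected sets $O\cup(X\sm K)$, and these have a point in common.
\end{proof}

Let $X\subset\R^3$ from now on. By Lemma \ref{wada} it is nowhere dense, so $\dim X\leq2$. By Alexander duality,
\begin{equation}\label{acyclic}
H^2(K;\Z)=H^2(K;\Z_2)=0\quad\text{for every proper closed }K\subset X .
\end{equation}

\begin{proof}[Proof of part (a)]
The Menger curve is not locally simply connected, so by \cite{A} we may assume that $\dim X=2$. We check the hypotheses of Lemma \ref{criterion}.

Let $C$ be a compact subset of an open set $O$. Then $H^1(O)\to H^1(C)$ has finitely generated image. To see this, cover $C$ by finitely many regions $U_i\subset O$, so small that all loops in $U_i\cup U_j$ are null-homotopic in $O$ whenever $U_i$ meets $U_j$. A map $O\to S^1$ has a real lift on each $U_i$, and two of these lifts differ by a constant integer on $U_i\cap U_j$. These integers determine the class of the map on $C$. In particular, $H^1(X)$ is finitely generated.

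Next let $V\Subset W$, with $\overline W$ in the interior of a proper closed set $K$. By \eqref{seq} and \eqref{acyclic}, every class in $H^2_c(V)$ is the coboundary of some $c\in H^1(K\sm V)$. Its image in $H^2_c(W)$ is the coboundary of $c|_{\partial W}$. Since $\partial W$ lies in the open set $\operatorname{int}K\sm\overline V$, the previous paragraph shows that $H^2_c(V)\to H^2_c(W)$ has finitely generated image. So $X$ has finite type.

Finally let $W$ be open and $x\in W$. Choose small sets $x\in V_1\Subset V_2\Subset W$. Apply Lemma \ref{stable} to generators of the image of $H^2_c(V_1)$ in $H^2_c(V_2)$. We get $\ep>0$ such that $H^2_c(U)$ and $H^2_c(hU)$ have the same image in $H^2_c(W)$, for every open $U\subset V_1$ and every $\ep$-homeomorphism $h$. Let $\delta$ be an Effros number for $\ep$. If $x\in U$, the sets $hU$ cover $B(x,\delta)$. So by \eqref{MV} every class of $H^2_c(W)$ that comes from $B(x,\delta)$ also comes from $U$.

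Thus the inverse system defining $L_x$ satisfies the Mittag-Leffler condition, and $L_x(W)$ consists of all classes that come from $B(x,\delta)$. If all the groups $L_x$ were zero, \eqref{MV} would give $H^2_c(W)=0$ for every open $W$, contrary to $\dim X=2$. So Lemma \ref{criterion} applies.
\end{proof}

In part (b) we do not know in advance that $X$ has finite type. We use instead the planarity of the domain of a singular disc. Coefficients are in $\Z_2$ from here on.

\begin{lemma}\label{onto}
Suppose that $X$ is strongly locally homogeneous. If $W$ is a region, then every class in $H^2_c(W)$ comes from every nonempty open set $U\subset W$.
\end{lemma}

\begin{proof}
Let $h$ be a homeomorphism that is the identity outside a set $V\Subset W$ with $\overline V\neq X$. By \eqref{seq} and \eqref{acyclic}, every class in $H^2_c(W)$ comes from $W\sm\overline V$. Hence $h$ acts trivially on $H^2_c(W)$. The group generated by all such $h$ has open orbits in $W$, so it is transitive on $W$. The translates of $U$ under this group cover $W$, and the same classes come from each of them. Now apply \eqref{MV}.
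\end{proof}

The next lemma says that $K_{3,3}$ cannot be drawn in the plane even by chains. The parity argument is van Kampen's, and its use for chains appears in \cite{G}.

\begin{lemma}\label{kuratowski}
Let $m_1,m_2,m_3,e_1,e_2,e_3$ be pairwise disjoint $0$-chains in the plane, each with an odd number of points. Let $c_{si}$ be polygonal $1$-chains with $\partial c_{si}=m_s+e_i$. Then $c_{si}$ meets $c_{tj}$ for some $s\neq t$ and $i\neq j$.
\end{lemma}

\begin{proof}
Call $c_{si}$ and $c_{tj}$ independent if $s\neq t$ and $i\neq j$. For a system in which independent chains are in general position, let $\nu\in\Z_2$ be the total number of crossings between independent chains. If the lemma fails, we have a system with $\nu=0$. Two kinds of moves, made in general position, leave $\nu$ unchanged.

The first adds one $1$-chain to all three chains at a vertex, and adds its boundary to that vertex. Each of the six other chains is independent of exactly two of these three, so the new crossings are counted twice. The second adds a cycle to one chain. The four chains independent of it sum to a cycle, and two cycles in the plane cross an even number of times.

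Moves of the first kind replace each of the six $0$-chains by a single prescribed point. Moves of the second kind then replace each $c_{si}$ by a prescribed arc. So we reach a drawing of $K_{3,3}$ with exactly one crossing, between independent edges. For this drawing $\nu=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $f:D^2\to X$ map $\partial D^2$ homeomorphically onto a simple closed curve $C$. For an open set $N\subset X\sm C$ put $\widetilde N=f^{-1}(N)$. This is an open subset of the plane, and $f:\widetilde N\to N$ is proper. Poincar\'e duality gives a homomorphism
\[
H^2_c(N)\xrightarrow{\ f^*\ }H^2_c(\widetilde N)\cong H_0(\widetilde N),
\]
compatible with inclusions. We call the image of a class its lift.

The coboundary of the generator of $H^1(C)$ pulls back to the generator of $H^2(D^2,\partial D^2)$, so its lift has an odd number of points. Hence there are a component $W$ of $X\sm C$ and a class $u\in H^2_c(W)$ whose lift has an odd number of points. In particular $\dim X=2$. By the Krupski--Patkowska theorem, it suffices to show that $X$ does not have the disjoint arcs property. Suppose that it does.

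By Lemma \ref{graphs} there is a map of a triod to $W$ such that the tip $p_i$ of each of its three legs lies on neither of the other two. Choose neighborhoods $E_i'\Subset E_i\subset W$ of $p_i$ such that the sets $\overline E_i$ are disjoint and $\overline E_i$ misses the other two legs. The compact set $f^{-1}(\overline{E_i'})$ meets only finitely many components of $\widetilde E_i$. So the image $G_i$ of $H_0(\widetilde{E_i'})$ in $H_0(\widetilde E_i)$ is finite. Let $M=2|G_1||G_2||G_3|+1$.

By Lemma \ref{graphs} again, there are $M$ maps of the triod, close to the given one, with pairwise disjoint images. For $s=1,\dots,M$, surround the $i$-th leg of the $s$-th triod by a thin region $N_{si}\subset W$. We can arrange that $N_{si}$ meets $E_i'$, that it misses $E_j$ for $j\neq i$, and that it misses $N_{tj}$ for $t\neq s$ and all $j$. The open set $N_s=N_{s1}\cap N_{s2}\cap N_{s3}$ contains the center of the $s$-th triod.

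By Lemma \ref{onto}, $u$ comes from a class $v_s\in H^2_c(N_s)$. Let $m_s$ be a $0$-chain in $\widetilde N_s$ that represents the lift of $v_s$. It has an odd number of points. By Lemma \ref{onto} for the region $N_{si}$, the image of $v_s$ in $H^2_c(N_{si})$ comes from $N_{si}\cap E_i'$. So $m_s$ is homologous in $\widetilde N_{si}$ to a $0$-chain $e_{si}$ in $\widetilde{E_i'}$.

By the choice of $M$, three values of $s$, say $1,2,3$, give the same element $([e_{s1}],[e_{s2}],[e_{s3}])$ of $G_1\times G_2\times G_3$. Put $e_i=e_{1i}$. For $s,i\in\{1,2,3\}$ there is then a polygonal $1$-chain
\[
c_{si}\subset\widetilde N_{si}\cup\widetilde E_i\qquad\text{with}\qquad\partial c_{si}=m_s+e_i .
\]
The six $0$-chains $m_s,e_i$ are pairwise disjoint, and each has an odd number of points. For $s\neq t$ and $i\neq j$ the sets $N_{si}\cup E_i$ and $N_{tj}\cup E_j$ are disjoint, hence so are $c_{si}$ and $c_{tj}$. This contradicts Lemma \ref{kuratowski}.
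\end{proof}

For the last assertion of Theorem \ref{space}, note that a nondegenerate locally connected homogeneous continuum has no cut points, and so contains a simple closed curve. If it is simply connected, that curve is null-homotopic. Thus (a) or (b) shows that it is a simply connected closed surface, that is, a sphere.

\end{document}
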